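\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The homotopy principle under first order constraints for maps with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ and $P$ have dimensions $n$ and $p$, and let $\Omega$ be a nonempty open $\cK$-invariant set of jets, for instance the regular jets together with prescribed singularities of types $A$, $D$ and $E$. If $n\geq p$, assume that $\Omega$ contains all cusp jets. We prove that the homotopy principle for $\Omega$-regular maps is compatible with every open condition on the first derivative: if the forbidden singularities of a map can be removed formally within such a condition, then they can be removed by a homotopy of maps satisfying it. This determines the $C^1$-closure of the $\Omega$-regular maps. For $n\geq p\geq2$ the assumption on cusps is necessary, and the first derivative cannot in general be replaced by the second. For example, maps with only folds and cusps between orientable $3$-manifolds are $C^1$-dense but not $C^2$-dense.
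\end{abstract}

\section*{Introduction}

Let $N$ and $P$ be smooth manifolds without boundary, of positive dimensions $n$ and $p$, and let $3\leq r\leq\infty$. Let $\Omega$ be a nonempty open subset of $J^r(n,p)$ which is invariant under the contact group $\cK$. It defines an open subbundle $\Omega(N,P)$ of $J^r(N,P)$. We call a smooth map $f$ \emph{$\Omega$-regular} if $j^rf$ is a section of $\Omega(N,P)$.

When $n\geq p$ we put $m=n-p+1$ and use coordinates $(y,z)\in\R^{p-1}\times\R^m$. A \emph{fold jet} and a \emph{cusp jet} are jets $\cK$-equivalent, respectively, to
\[
(y,\ \pm z_1^2\pm\cdots\pm z_m^2)\qquad\text{and}\qquad(y,\ z_1^3\pm z_2^2\pm\cdots\pm z_m^2).
\]
They form the strata $\Sigma A_1$ and $\Sigma A_2$. Our main examples are the open sets of Ando [An1], which consist of the regular jets and some of the strata $\Sigma A_i$, $\Sigma D_j$, $\Sigma E_k$. Each of these that allows more than folds contains all cusp jets.

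The homotopy principle asks whether a section of $\Omega(N,P)$ is homotopic to the jet of an $\Omega$-regular map. It was proved by Gromov for open $N$ (see [G]), by du Plessis for extensible conditions [duP], and by Eliashberg for fold maps [E]. For $n\geq p\geq2$, Ando proved the relative existence statement for singularities of types $A$, $D$, $E$ [An1, Theorem 0.1] and for Thom--Boardman singularities [An2]. He then extended it to every $\Omega$ containing the fold jets, and to $n<p$ ([An3], [An4, Theorem 1.1]). The wrinkling theorem of Eliashberg and Mishachev [EM1] turns formal submersions into maps with folds and cusps, also in families. For functions with only $A_1$ and $A_2$ points the parametric principle is due to Igusa [Ig1], Vassiliev [V], Eliashberg and Mishachev [EM2] and Kupers [Ku].

These existence theorems do not control the derivative of the resulting map. Such control is available from convex integration for thin singularities, as in the case of immersions [G, \S2.4], and for families of functions in Igusa's $C^1$-local framed function theorem (see [Ig2]). We obtain it for general $\Omega$, with an arbitrary open constraint.

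Let $\cU$ be an open subset of $J^1(N,P)$. We assume no invariance or convexity of $\cU$. An \emph{$(\Omega,\cU)$-triple} $(f,F,s)$ consists of
\begin{itemize}
\item a smooth map $f:N\to P$,
\item a continuous section $s$ of $\Omega(N,P)$ covering $f$, whose $1$-jet part we denote by $s^1$,
\item a homotopy $F_t$ $(0\leq t\leq1)$ of sections of $\cU$ covering $f$, with $F_0=df$ and $F_1=s^1$.
\end{itemize}
The triple is \emph{holonomic} on a set if $s=j^rf$ and $F_t=df$ there for all $t$. A \emph{deformation} is a continuous family of triples $(f_\lambda,F^\lambda,s_\lambda)$, $0\leq\lambda\leq1$.

\begin{theorem}\label{main}
Assume that $n<p$, or that $n\geq p$ and $\Omega$ contains all cusp jets. Let $\cU$ be any open subset of $J^1(N,P)$ and let $C\subset N$ be closed. Then every $(\Omega,\cU)$-triple which is holonomic near $C$ can be deformed, relative to a neighborhood of $C$, to a triple which is holonomic on $N$.

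In particular, $f$ is homotopic through maps $f_\lambda$ with $j^1f_\lambda(N)\subset\cU$ to an $\Omega$-regular map whose $r$-jet is homotopic to $s$ in $\Omega(N,P)$.
\end{theorem}

The case $\cU=J^1(N,P)$ gives [An1, Theorem 0.1] for every class other than the fold maps. The transversality required there is obtained by a final generic perturbation. As another example, a strictly short map of Riemannian manifolds which is covered by a section of $\Omega(N,P)$ is homotopic through strictly short maps to an $\Omega$-regular one. Theorem \ref{main} also holds for families (Theorem \ref{families}).

Small sets $\cU$ give an approximation theorem. Its second part shows that the hypothesis of Theorem \ref{main} is exact; in particular, Theorem \ref{main} is false for fold maps.

\begin{theorem}\label{closure}
$(1)$ Let $\Omega$ be as in Theorem \ref{main}. A smooth map $f$ lies in the closure of the $\Omega$-regular maps for the Whitney $C^1$-topology if and only if every neighborhood of $j^1f(N)$ contains $s^1(N)$ for some section $s$ of $\Omega(N,P)$.

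$(2)$ Let $n\geq p\geq2$. If $\Omega$ omits some cusp jet, then the conclusion of $(1)$, and hence that of Theorem \ref{main}, fails for some $N$, $P$ and $f$.
\end{theorem}

The following application also shows that Theorem \ref{main} does not extend to open subsets of $J^2(N,P)$.

\begin{theorem}\label{appl}
$(1)$ Let $n\geq p$ and let $f:N\to P$ have rank at least $p-1$ everywhere. Assume that the line bundle $\operatorname{Cok}(df)$ over the singular set is trivial, or that $n=p$ and $N$, $P$ are orientable. Then $f$ can be $C^1$-approximated by maps with only folds and cusps.

$(2)$ If $N$ and $P$ are orientable $3$-manifolds, then the maps with only folds and cusps are $C^1$-dense in $C^\infty(N,P)$. They are not $C^2$-dense. In fact, the swallowtail is not a $C^2$-limit of such maps, although its $2$-jet lifts to a section consisting of regular, fold and cusp jets.
\end{theorem}

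Section 1 fixes notations and Section 2 states the known results that we use. Section 3 derives controlled forms of holonomic approximation; related estimates appear in [AG] and [BH]. In Section 4 we reduce Theorem \ref{main} to a local version, Theorem \ref{local}, and treat the singularities higher than folds. The induction over Boardman manifolds, based on property (B3) below, is Ando's. The inductive step is different, since it has to keep the formal section nearly unchanged. Section 5 treats families of functions. Theorem \ref{local} is proved in Section 6 and the remaining theorems in Section 7.

\section{Notations}

Manifolds are Hausdorff, second countable and of class $C^\infty$. For finite $r$ we identify $J^r(n,p)$ with the space of polynomial maps $q:\R^n\to\R^p$ of degree at most $r$ with $q(0)=0$. The linear part of $q$ is $q^1$, and linear maps carry the operator norm. The $\cK$-class of the jet of a germ $(\R^n,0)\to(\R^p,0)$ is independent of coordinates and depends only on the ideal generated by the components of the germ [M1, \S2]. Since $\Omega$ is open and nonempty, it contains all regular jets. If it contains all cusp jets, it contains all fold jets.

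Most of the proof takes place in the following \emph{local setting}. The manifold $N$ is open in $\R^n$, $P=\R^p$, $1\leq r<\infty$, and $j^rf$ is regarded as a map $N\to J^r(n,p)$. Let $\Theta\subset J^r(n,p)$ and $U\subset N\times J^1(n,p)$ be open, and let $U_x$ be the fiber of $U$ over $x$. In a $(\Theta,U)$-triple we require $s(x)\in\Theta$ and $F_t(x)\in U_x$. The \emph{defect} of a triple is the closure of the set of points where it is not holonomic.

In the local setting all deformations have compact support. Moreover, \emph{the phrase ``can be deformed'' includes the assertion that $\sup|f_\lambda-f|$ can be made arbitrarily small}. A \emph{small isotopy} is a compactly supported isotopy $\phi_\lambda$, with $\phi_0=\mathrm{id}$, which can be chosen arbitrarily $C^0$-close to the identity. Cut-off functions are smooth, compactly supported and $[0,1]$-valued. The letter $c$ denotes constants which may change from line to line.

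We use two elementary operations. First, suppose that the ends of a path $G_t$ are within $\varepsilon$ of $df$ and $s^1$. Then
\begin{equation}\label{correct}
F_t=G_t+(1-t)(df-G_0)+t(s^1-G_1)
\end{equation}
joins $df$ to $s^1$ and is within $\varepsilon$ of $G_t$. So we need only specify paths up to a small error. In particular, compactly supported changes which are $C^1$-small on $f$ and $C^0$-small on $s$ are deformations. We may therefore assume that $s$ and $F$ are smooth, after enlarging the defect arbitrarily little.

Second, let $\theta$ be a cut-off function equal to $1$ near a compact set $B$, and let $v$ be a small polynomial map of degree at most $r$. The triple
\begin{equation}\label{generic}
(f+\theta v,\ F+d(\theta v),\ s+j^r(\theta v))
\end{equation}
has the same defect as $(f,F,s)$. By Sard's theorem, for almost all $v$ its section is transverse on $B$ to a given submanifold of $J^r(n,p)$.

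\section{Boardman manifolds and known homotopy principles}

The space $J^r(n,p)$ is the disjoint union of finitely many $\cK$-invariant submanifolds $\Sigma^I$, where $I=(i_1\geq\cdots\geq i_r)$ and $i_1$ is the kernel rank [B]. We use the following properties, in the form given in [An4, Lemma 2.2, Proposition 2.1 and Theorem 3.3].

(B1) The union $\Omega^I$ of all $\Sigma^{I'}$ with $I'\leq I$ in the lexicographic order is open. The regular jets come first in this order. If $n\geq p$, the fold jets come next.

(B2) If $\Sigma^I$ consists of singular jets, then $\codim\Sigma^I\geq(p-n+i_1)i_1+i_2+\cdots+i_r$. Hence $\codim\Sigma^I>i_1$ unless $\Sigma^I$ is the set of fold jets. Also, $i_{r-1}=0$ if $r\geq n+2$ and $\codim\Sigma^I\leq n$.

(B3) If $i_{r-1}=0$, then $\Sigma^I$ is the inverse image of a submanifold of $J^{r-1}(n,p)$. If moreover $j^rg(x)\in\Sigma^I$, then $d(j^rg)_x$ maps no nonzero vector of $\ker dg_x$ into $T\Sigma^I$.

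Next we recall the holonomic approximation theorem [EM3, Theorem 3.1.1].

\begin{theorem}\label{hat}
Let $A$ be a compact polyhedron of positive codimension in a manifold $V$, and let $s$ be a section of $J^k(V,\R^q)$. There are an isotopy $\kappa_\lambda$ of $V$ and a smooth map $\psi:V\to\R^q$ such that $j^k\psi$ is as close as we wish to $s$ near $\kappa_1(A)$.
\end{theorem}

The following is the basic lemma of convex integration ([G, \S2.4.1]; see [DMN] for this formulation).

\begin{lemma}\label{loops}
Let $E\subset N\times\R^p$ be open, with connected fibers $E_x$. Let $\beta,g:N\to\R^p$ be smooth maps which agree outside a compact set $B$. Assume that $\beta(x)\in E_x$ and that $g(x)$ lies in the convex hull of $E_x$. Then there is a smooth family $\gamma(x,\lambda,u)\in E_x$, $\lambda\in[0,1]$, $u\in\R/\Z$, with $\int_0^1\gamma(x,1,u)\,du=g(x)$. It equals $\beta(x)$ when $\lambda=0$ and when $x$ is outside a prescribed neighborhood of $B$.
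\end{lemma}

For $r\geq3$ let $\cG\subset J^r(m,1)$ be the set of jets of functions which are regular or have a critical point of type $A_1$ (Morse) or $A_2$. For a function $u(y,z)$ we write $j_zu\in J^r(m,1)$ for its $r$-jet in the variables $z$.

\begin{theorem}\label{igusa}
Let $Y$ be a manifold, let $Z$ be $\R^m$ or $T^m=\R^m/\Z^m$, and let $V\subset Y\times Z$ be open. Let $a(y)$ be a linear form on $\R^m$ depending smoothly on $y\in Y$. Let $u:V\to\R$ be smooth and let $\sigma:V\to\cG$ be continuous, with $\sigma=a+j_zu$ outside a compact set. Then there is a smooth function $u_1$, equal to $u$ outside a compact set, such that $a+j_zu_1$ takes values in $\cG$ and is joined to $\sigma$ by a compactly supported homotopy in $\cG$.
\end{theorem}

This is the parametric and relative principle for generalized Morse functions mentioned in the Introduction. The complement of $\cG$ is closed, semialgebraic, of codimension $m+2$, and invariant under diffeomorphisms of source and target. So by [Ku, Corollary C] the jet map from $\cG$-regular functions to sections is a weak equivalence on any $m$-manifold, relative to any boundary condition. By [Ku, \S3.4] the sheaf of these functions is then flexible, so the boundary condition may depend on parameters. The form above follows by extending over the cells $Y'\times Z'$ of a fine product cell decomposition, in order of dimension. On each cell $a$ is the $z$-jet of a function.

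\section{Lemmas}

We work in the local setting. For $0\leq d<n$ let $X_d$ be the set of points of $\R^n$ with at least $n-d$ integer coordinates.

\begin{lemma}\label{push}
Let $\kappa$ be a bi-Lipschitz diffeomorphism of $\R^n$ and let $O$ be an open neighborhood of $\kappa(X_d)$. Let $A$ be a compact subset of a $d$-dimensional submanifold or, if $d=n-1$, any compact nowhere dense set. For every $M>0$ there is an isotopy $\phi_\lambda$ with $\phi_1(A)\subset M^{-1}O$ which is supported within $c/M$ of $A$ and moves points by at most $c/M$. Here $c$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
By conjugation we may assume $M=1$ and $\kappa=\mathrm{id}$. The points with at least $d+1$ coordinates in $\frac12+\Z$ form a locally finite union of affine subspaces of dimension $n-d-1$. A generic small translation, cut off away from $A$, moves $A$ off this set. Now apply the flow of $-\sum\sin(2\pi x_i)\,\partial/\partial x_i$, cut off outside the unit lattice cubes meeting $A$. It preserves every such cube. By compactness, after a long time it carries $A$ as close to $X_d$ as we wish.
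\end{proof}

\begin{lemma}\label{step}
For $k\geq1$ and $\eta>0$ there is a constant $c(k,\eta)$, depending otherwise only on $n$ and $p$, with the following property. Let $A\subset N$ be compact and nowhere dense. Let $\alpha$ be a smooth field of symmetric $k$-linear maps from $\R^n$ to $\R^p$. Let $W$ be an open neighborhood of $A\cap\supp\alpha$ on which $|\alpha|\leq a$, where $a>0$. Then there are a small isotopy $\phi_\lambda$ and an arbitrarily $C^{k-1}$-small map $g:N\to\R^p$, both compactly supported in $W$, such that
\[
|D^kg|\leq c(k,\eta)\,a\ \text{ on }N,\qquad |D^kg-\alpha|<\eta a\ \text{ on }\phi_1(A).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\sum\alpha_ie_i$, where the $e_i$ are a basis of the symmetric $k$-linear forms on $\R^n$. Apply Theorem \ref{hat} to $X_{n-1}/\Z^n\subset T^n$. We obtain $\Z^n$-periodic functions $\psi_i$, a diffeomorphism $\kappa$ of $\R^n$ commuting with $\Z^n$, and a neighborhood $O$ of $\kappa(X_{n-1})$ on which $D^k\psi_i$ is as close to $e_i$ as we wish. These choices depend only on $k$ and $\eta$.

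Let $A'\subset W$ be a compact neighborhood of $A\cap\supp\alpha$ in $A$. Let $\theta$ be a cut-off function supported in $W$ and equal to $1$ near $A'$. Put
\[
g(x)=M^{-k}\theta(x)\sum\alpha_i(x)\psi_i(Mx).
\]
As $M\to\infty$, $g$ tends to $0$ in $C^{k-1}$ and $D^kg=\theta\sum\alpha_i\,(D^k\psi_i)(Mx)+O(1/M)$. Move $A'$ into $M^{-1}O$ by Lemma \ref{push}. For large $M$ the first estimate holds, and the second holds on $\phi_1(A')$. The rest of $A$ stays outside $\supp\alpha$, where $g$ vanishes.
\end{proof}

The constant $c(1,\eta)$ is large when $\eta$ is small. In the next lemma the errors involving it do not accumulate, because each step takes place where the preceding steps were accurate.

\begin{lemma}\label{follow}
Let $(f,F,s)$ be a triple with defect $B_0$. Let $A$ be compact and nowhere dense, let $W$ be an open neighborhood of $A\cap B_0$, and let $\varepsilon>0$. There are a small isotopy $\phi_\lambda$ and an arbitrarily $C^0$-small homotopy $f_\lambda$ of $f$, both compactly supported in $W$, and a homotopy of functions $\tau_\lambda:N\to[0,1]$, such that
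\[
\tau_0=0,\qquad \tau_1=1\ \text{ near }\phi_1(A),\qquad |df_\lambda(x)-F_{\tau_\lambda(x)}(x)|<\varepsilon\ \text{ for all }x,\lambda .
\]
The homotopy $\tau_\lambda|B_0$ is compactly supported in $W$.
\end{lemma}

\begin{proof}
We may take $W$ relatively compact. Let $W_0$ be the union of $W$ with a relatively compact open neighborhood of $A\setminus W$ disjoint from $B_0$. Let $L>0$ bound $|\partial F_t/\partial t|$ on $W_0$. Put $\eta=\varepsilon/(2L)$, and then choose an integer $\nu$ with $(c(1,\eta)+1)L/\nu<\varepsilon/2$.

Starting from $f$, $0$, $A$, $W_0$, we construct maps $f^j$, functions $0\leq\tau^j\leq j/\nu$, and compact sets $A_j$ with open neighborhoods $W_j\subset W_0$, such that $A_j\cap B_0\subset W$ and
\[
\tau^j=j/\nu,\qquad |df^j-F_{j/\nu}|\leq j\eta L/\nu\qquad\text{on }W_j .
\]
Given these, apply Lemma \ref{step} to $A_j$, $W\cap W_j$ and $\alpha=F_{(j+1)/\nu}-F_{j/\nu}$, with $a=L/\nu$. Put $f^{j+1}=f^j+g$ and let $A_{j+1}$ be the image of $A_j$ under the isotopy. Put $\tau^{j+1}=\tau^j+\theta/\nu$, where the cut-off function $\theta$ is supported in $W_j$ and equals $1$ near $A_{j+1}$. A small neighborhood $W_{j+1}$ of $A_{j+1}$ has the required properties.

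Join $(f^j,\tau^j)$ to $(f^{j+1},\tau^{j+1})$ linearly. Nothing changes outside $W_j$. On $W_j$ the error $|df-F_\tau|$ is at most $\eta L+(c(1,\eta)+1)L/\nu<\varepsilon$. Concatenating the $\nu$ steps proves the lemma.
\end{proof}

Let $F|[a,b]$ denote the part of the path $F$ between times $a$ and $b$, linearly reparametrized. For small $\varepsilon$, the families $(f_\lambda,F|[\tau_\lambda,1],s)$ and
\begin{equation}\label{move}
(f_\lambda,\ F|[\tau_\lambda,1],\ s\circ\phi_\lambda^{-1})
\end{equation}
become deformations supported in $W$ after the correction \eqref{correct}.

\begin{lemma}\label{wall}
In the situation of Lemma \ref{follow}, a $(\Theta,U)$-triple can be deformed to one which is holonomic near $\phi_1(A)$, for a small isotopy $\phi_\lambda$. The deformation and the isotopy are supported in $W$, and $s$ changes arbitrarily little in the $C^0$-norm.
\end{lemma}

\begin{proof}
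The deformation $(f_\lambda,F|[\tau_\lambda,1],s)$ makes all $F_t$ as close as we wish to $s^1$ near the moved set $A$. For $k=2,\dots,r$ in turn, apply Lemma \ref{step} to the current set $A$ and the $k$-th order part of $s-j^rf$, and add $g$ to $f$. Since $g$ is $C^{k-1}$-small and the isotopy is small, the earlier approximations persist. In the end $s-j^rf$ and $F_t-df$ are as small as we wish near the moved set. Interpolate $s$ linearly to $j^rf$ and $F_t$ to $df$ there, using a cut-off function supported in $W$.
\end{proof}

\begin{lemma}\label{short}
Assume that the complement of $\Theta$ is semialgebraic of codimension at least $2$. Let $(f,F,s)$ be a $(\Theta,U)$-triple whose defect lies in the interior of a compact set $B$, and let $\delta>0$. The triple can be deformed, with support in $\Int B$, to a triple $(f',F',s')$ such that
\[
|F'_t(x)-F_{\tau(x)}(x)|<\delta\qquad\text{for all }x,t,
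\]
where $\tau:N\to[0,1]$ is continuous.
\end{lemma}

\begin{proof}
Join $j^rf$ to $s$ by the jets $q_t(x)$ with linear part $F_t(x)$ and linearly interpolated higher terms. Outside the defect $q_t=s\in\Theta$. After a perturbation \eqref{generic}, the map $(x,t)\mapsto q_t(x)$ and its restriction to $t=0$ are transverse to the strata of the complement of $\Theta$. Hence the compact set
\[
A=\{x: q_t(x)\notin\Theta\text{ for some }t\}
\]
has measure zero. Apply Lemma \ref{follow} and the deformation \eqref{move}, and put $\tau=\tau_1$. With $t_\lambda=1-\lambda(1-\tau)$, continue by the family
\[
\bigl(f_1,\ F|[\tau,t_\lambda],\ x\mapsto q_{t_\lambda(x)}(\phi_1^{-1}x)\bigr),
\]
corrected by \eqref{correct}. These sections lie in $\Theta$, because either $\phi_1^{-1}x\notin A$ or $t_\lambda(x)=1$. At $\lambda=1$ the path is the constant $F_\tau$ up to an arbitrarily small error.
\end{proof}

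\section{Higher singularities}

The local version of Theorem \ref{main} is as follows.

\begin{theorem}\label{local}
In the local setting, let $r\geq n+2$ and let $\Omega$ be as in Theorem \ref{main}. Then every $(\Omega,U)$-triple with compact defect can be deformed to a holonomic triple.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a locally finite family of open sets $N_i$, each relatively compact in a chart, with $f(\overline{N_i})$ contained in a chart $P_i$ of $P$. Choose them together with compact sets $D_i\subset\Int D_i'\subset D_i'\subset N_i$ such that the $D_i$ cover $N$. Shrink $\cU$ so that its jets with source in $\overline{N_i}$ have target in $P_i$.

Suppose that the triple is holonomic near $C_i=C\cup D_1\cup\dots\cup D_{i-1}$. In coordinates over $N_i$, let $U_x$ be the $\varepsilon$-neighborhood of the path $F_t(x)$. For small $\varepsilon$, a deformation of $(\Omega,U)$-triples which moves $f$ by less than $\varepsilon$ is a deformation of $(\Omega,\cU)$-triples.

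We may assume here that $n+2\leq r<\infty$. Indeed, if $r=\infty$, then by compactness $s(\overline{N_i})$ lies in an open $\cK$-invariant subset of $\Omega$ defined by jets of finite order. We can take it to contain the cusp jets if $n\geq p$. Terms above this order are subject to no condition and can be interpolated linearly. For the same reason $r$ may be increased.

Apply Lemma \ref{wall} to $A=\partial D_i'$, with $W$ disjoint from $C_i$ and with $D_i\subset\phi_1(\Int D_i')$. The triple then has compact defect on the open set $\phi_1(\Int D_i')\setminus C_i$. Theorem \ref{local} makes it holonomic near $C_{i+1}$. The supports of these deformations form a locally finite family of compact sets disjoint from $C$, so their concatenation is the required deformation.
\end{proof}

We return to the local setting.

\begin{proposition}\label{stratum}
Let $r\geq n+2$, let $\Sigma^I$ consist of singular jets other than fold jets, and put $\Theta=\Omega\cap\Omega^I$. Every $(\Theta,U)$-triple with compact defect can be deformed to a triple $(f,F,s)$ which is holonomic near $s^{-1}(\Sigma^I)$.
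\end{proposition}

\begin{proof}
The submanifold $\Sigma=\Sigma^I\cap\Theta$ is closed in $\Theta$. At each stage we write $S=s^{-1}(\Sigma)$ and denote the defect by $B_0$. Fix a compact set $B$ with $B_0\subset\Int B$; this inclusion will be preserved. By \eqref{generic} we may assume that $s$ is transverse to $\Sigma$ on $B$. If $\codim\Sigma>n$, we are done. Otherwise put $k=i_1$. Then $k<\codim\Sigma$, and (B3) applies by (B2).

For $q\in\Sigma$ put $K_q=\ker q^1$. Let $D_q:\R^n\to(T_q\Sigma)^\perp$ be the normal component of $d(j^rg)_x$, where $j^rg(x)=q$. By (B3) it depends only on $q$, smoothly, and it is injective on $K_q$. The orthogonal complement $E_q$ of $D_qK_q$ in $(T_q\Sigma)^\perp$ is nonzero. The points of a tubular neighborhood $T\subset\Theta$ of $\Sigma$ have the form
\[
b+D_b\,\omega+\omega',\qquad b\in\Sigma,\quad\omega\in K_b,\quad\omega'\in E_b .
\]
We regard $b$, $\omega$, $\omega'$ as smooth maps from $T$ to $\Sigma$, $\R^n$, $J^r(n,p)$, and write $bs$ for $b\circ s$, and so on. The map $R_q=d\omega_q\circ D_q$ is a projection of $\R^n$ onto $K_q$, and
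\begin{equation}\label{R}
d(\omega\circ j^rg)_x=R_q\qquad\text{whenever }j^rg(x)=q\in\Sigma .
\end{equation}

In Steps 1 and 2 the section $s$ changes arbitrarily little in the $C^0$-norm. So $s(B)$ stays in a fixed compact subset of $\Theta$, and the graph of $s^1|B$ stays in a fixed compact subset of $U$. The constants $c$ below depend only on these sets. Let $\varepsilon>0$ be sufficiently small in terms of them.

\emph{Step 1.} The set $S\cap B$ is nowhere dense. Apply the deformation \eqref{move} with $A=S\cap B$ and $W\subset\Int B$. We obtain
\begin{equation}\label{first}
|F_t-s^1|<\varepsilon\qquad\text{on }S\text{ for all }t.
\end{equation}
This inequality persists under sufficiently small perturbations.

\emph{Step 2.} We arrange in addition that
\begin{equation}\label{second}
|d(\omega s)_x-R_{s(x)}|<\varepsilon\qquad\text{for }x\in S .
\end{equation}
By \eqref{generic}, make $s$ transverse on $B$ to the submanifold $\{\omega'=0\}$ of $T$, which has positive codimension. On $s^{-1}(T)$ put $\alpha=R_{bs}-d(\omega s)$. By \eqref{R}, $\alpha$ vanishes on $S\setminus B_0$. Let $B_1\subset s^{-1}(T)\cap\Int B$ be a compact neighborhood of $S\cap B_0$. Let $\theta$ be a cut-off function supported in $\Int B_1$ and equal to $1$ near $S\cap B_0$. Apply Lemma \ref{step}, in order one, to $\theta\alpha$, $W=\Int B_1$ and the nowhere dense set $A=B_1\cap\{\omega's=0\}$. This gives $g:N\to\R^n$ and $\phi_\lambda$.

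Let $\Pi_x$ and $\Pi'_x$ be the orthogonal projections onto $K_{bs(x)}$ and $E_{bs(x)}$. Replace $s$ on $B_1$ by the $C^0$-close section $\tilde s$ with
\[
b\tilde s=bs,\qquad\omega\tilde s=\omega s+\Pi g,\qquad\omega'\tilde s=\Pi'\,(\omega's\circ\phi_1^{-1}).
\]
Let $x\in B_1$ and $\tilde s(x)\in\Sigma$. Since $\phi_1$ is small, $\Pi'_x$ is injective on $E_{bs(\phi_1^{-1}x)}$. Hence $x\in\phi_1(A)$. The map $\omega\tilde s=\Pi\,\omega\tilde s$ vanishes at $x$, so at this point
\[
d(\omega\tilde s)=\Pi\,d(\omega\tilde s)=R_{\tilde s(x)}+\Pi(dg-\theta\alpha)-(1-\theta)\Pi\alpha+\Pi(d\Pi)g .
\]
The second and fourth terms are as small as we wish by Lemma \ref{step}. So is the third, since it vanishes on $S$ and $x$ is arbitrarily close to $S\cap B_1$. This proves \eqref{second} for $\tilde s$, which we now call $s$.

\emph{Step 3.} We construct the new map near $S\cap B$. The map $\omega s$ is a section of the bundle $K_{bs}$. By \eqref{second}, its zero set near $S$ is a submanifold $H\supset S$ of codimension $k$. For $u\in S\cap B$ we have $\R^n=T_uH\oplus K_{s(u)}$. The projection onto $T_uH$ is $\mathrm{id}-(\Lambda|K_{s(u)})^{-1}\Lambda$ with $\Lambda=d(\omega s)_u$, so its norm is at most $c$.

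Regarding jets as polynomials, put for $u\in H$
\[
\sigma_u(x)=f(x)+\bigl(s(u)-j^rf(u)\bigr)(x-u).
\]
Then $\sigma_u(u)=f(u)$ and $j^r\sigma_u(u)=s(u)$, and $\sigma_u=f$ if $u\notin B_0$. Let $\mathrm{pr}_u$ be the orthogonal projection of $\R^p$ onto the image of $(bs(u))^1$, which has dimension $n-k$. Consider
\[
\{(u,x)\in H\times N:\ \mathrm{pr}_u(\sigma_u(x)-f(u))=0\}.
\]
This set contains the diagonal of $H$. Near $(u,u)$ with $u\in S$ it is an $n$-manifold, with tangent space $\{(\dot u,\dot x):\dot x-\dot u\in K_{s(u)}\}$. Hence the projection $(u,x)\mapsto x$ has an inverse $x\mapsto(\pi x,x)$ on a small neighborhood $O$ of the compact set $S\cap B$. The map $\pi:O\to H$ is a submersion which fixes $H\cap O$. At $u\in S\cap B$ its derivative is the projection considered above. Define on $O$
\[
\tilde f(x)=\sigma_{\pi x}(x),\qquad s'(x)=(j^r\sigma_u)(x)\big|_{u=\pi x}.
\]
On $H$ we have $\tilde f=f$ and $s'=s$. On $S\cap B$ we have $d\tilde f-s^1=(df-s^1)\circ d\pi$. After shrinking $O$, it follows from \eqref{first} that
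\begin{equation}\label{est}
|F_t-s^1|<\varepsilon,\qquad|d\tilde f-s^1|\leq c\varepsilon,\qquad|d\pi|\leq c,\qquad|\tilde f(x)-f(x)|\leq2\varepsilon|x-\pi x|\qquad\text{on }O.
\end{equation}

\emph{Step 4.} Let $s_\mu$ go linearly from $s$ to $s'$ for $0\leq\mu\leq1$, and from $s'$ to $j^r\tilde f$ for $1\leq\mu\leq2$. We claim that, for small $O$,
\begin{equation}\label{claim}
|s_\mu^1-s^1|\leq c\varepsilon,\qquad s_\mu(O)\subset\Theta,\qquad s_\mu^{-1}(\Sigma)=S\cap O .
\end{equation}
The first assertion holds on $S\cap B$ by \eqref{est}, and hence nearby.

Let $\mu\leq1$. Then $s_\mu=s$ on $H$, so $s_\mu(O)\subset T$ for small $O$. At $u\in S\cap B$ the fiber of $\pi$ is tangent to $K_{s(u)}$, and on this fiber $s'=j^r\sigma_u$. By \eqref{R} and \eqref{second}, the restriction of $d(\omega s_\mu)_u$ to $K_{s(u)}$ is within $\varepsilon$ of the identity. Since $\omega s_\mu(\pi x)=0$, we get $|\omega s_\mu(x)|\geq|x-\pi x|/2$ on a small $O$, uniformly in $\mu$. Thus $s_\mu(x)\in\Sigma$ forces $x\in H$, where $s_\mu=s$. This proves \eqref{claim} for $\mu\leq1$.

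Let $\mu\geq1$. Fix $x\in O$ and put $u=\pi x$. Then $s_\mu(x)$ is the jet at $x$ of
\[
g_\mu=(2-\mu)\sigma_u+(\mu-1)\tilde f-\tilde f(x).
\]
All these maps agree on the $k$-manifold $\pi^{-1}(u)$, and $\mathrm{pr}_u\,g_\mu$ vanishes on it. The nonzero singular values of $s^1$ on $S\cap B$ are at least $1/c$. So, by the first assertion, $\mathrm{pr}_u\,g_\mu$ has rank $n-k$ at $x$. Its components therefore generate the ideal of $\pi^{-1}(u)$ at $x$. It follows that the ideal generated by all components of $g_\mu$ does not depend on $\mu$. Hence $s_\mu(x)$ is $\cK$-equivalent to $s'(x)$. Since $\Theta$ and $\Sigma$ are $\cK$-invariant, \eqref{claim} follows.

\emph{Step 5.} Let $\theta$ be a cut-off function supported in $O\cap\Int B$ and equal to $1$ near $S\cap B_0$. Let $\rho_0$ be a cut-off function on $(-1,1)$ equal to $1$ near $0$. Put $\rho(x)=\theta(x)\rho_0(|x-\pi x|/\delta)$. For small $\delta$, \eqref{est} gives
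\[
|\rho\,(\tilde f-f)|\leq2\varepsilon\delta,\qquad|d(\rho\,(\tilde f-f))|\leq c\varepsilon .
\]
Consider the family
\[
\bigl(f+\lambda\rho\,(\tilde f-f),\ \ (1-\lambda\rho)F+\lambda\rho\,d\tilde f,\ \ x\mapsto s_{2\lambda\rho(x)}(x)\bigr),
\]
corrected by \eqref{correct}. On $\supp\rho$ all its linear parts are within $c\varepsilon$ of $s^1$, so it is a deformation. It does not change $S$, by \eqref{claim}. At $\lambda=1$ it is holonomic near $S\cap B_0$, where $\rho=1$. Near $S\setminus B_0$ it changes nothing, since $\tilde f=f$ and $s_\mu=s$ there wherever they are defined. This completes the proof.
\end{proof}

\section{Families of functions}

Let $n\geq p$, $l=p-1$ and $r\geq3$. We add a bound on the derivative to Theorem \ref{igusa}. The bound includes the derivatives in the parameter directions, and it does not depend on the formal data.

\begin{proposition}\label{functions}
There is a constant $c=c(n,p,r)$ with the following property. Let $N\subset\R^l\times\R^m$ be open and let $h:N\to\R$ be smooth with $|dh|\leq\delta$, where $\delta>0$. Let $\sigma:N\to\cG$ take only regular and Morse values, and let $\sigma=j_zh$ outside a compact set. Then there is a function $h_1$, arbitrarily $C^0$-close to $h$ and equal to $h$ outside a compact set, such that $|dh_1|\leq c\delta$ and $j_zh_1$ is joined to $\sigma$ by a compactly supported homotopy in $\cG$.
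\end{proposition}

\begin{proof}
Since $\cG$ is invariant under multiplication by positive numbers, we may take $\delta=1$. We may also assume that $\sigma$ is smooth and that $\sigma^1$ is transverse to $0$, as it already is where $\sigma=j_zh$. Then $S=\{\sigma^1=0\}$ is an $l$-dimensional submanifold, closed in $N$. Choose compact sets $B_0,\dots,B_3$, each in the interior of the next, with $\sigma=j_zh$ outside $B_0$.

\emph{Step 1. We make $h$ locally independent of $z$ near the formal critical points.} The manifold $S\setminus B_0$ is locally a graph over $\R^l$. So it has a tubular neighborhood whose retraction $\pi$ preserves $y$ and satisfies $d_z\pi=0$. The function $h-h\circ\pi$ vanishes on $S\setminus B_0$ together with its differential. Let $\chi$ be a cut-off function on $S\setminus B_0$ equal to $1$ near $S_1=S\cap(B_3\setminus\Int B_1)$. With $\rho_0$ as in Section 4, put
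\[
h'=h-(\chi\circ\pi)\,\rho_0(|x-\pi x|/\varepsilon)\,(h-h\circ\pi).
\]
Then $h'\to h$ in $C^1$ as $\varepsilon\to0$. Fix a small $\varepsilon$. Near $S\setminus B_0$ we have $j_zh'=(1-\chi\circ\pi)\sigma$. In particular $d_zh'=0$ on an open neighborhood $V_0$ of $S_1$.

Choose a nonsingular integer $n\times n$ matrix $\Lambda$, any $m$ rows of which are independent on $0\times\R^m$. The set $X=\Lambda^{-1}X_l$ is $\Z^n$-periodic, and its compact image in $T^l\times T^m$ has finite fibers over $T^l$. For each fiber there is a map $T^m\to\R^m$ with derivative $-\mathrm{id}$ near that fiber. Gluing these by a partition of unity on $T^l$, we obtain a periodic map $\psi:\R^n\to\R^m$ with $d_z\psi=-\mathrm{id}$ on an open neighborhood $O$ of $X$. It depends only on $n$ and $p$.

Let $\theta$ be a cut-off function supported in $\Int B_3$ and equal to $1$ on $B_2$. Put
\[
\Psi(x)=x+M^{-1}\theta(x)\,(0,\psi(Mx)),\qquad h''=h'\circ\Psi .
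\]
For large $M$, $h''$ is $C^0$-close to $h$ and $|dh''|\leq c$. Moreover $d_zh''=0$ on $\Psi^{-1}(V_0)$ and on $M^{-1}O\cap\Int B_2$. Lemma \ref{push} gives an isotopy $\phi_\lambda$, supported in $\Int B_2$, with $\phi_1(S\cap B_1)\subset M^{-1}O$. For large $M$ we also have $\Psi\phi_1(S_1)\subset V_0$. Replace $\sigma$ by $\sigma\circ\phi_1^{-1}$ and $S$ by $\phi_1(S)$. Now $\sigma=j_zh$ outside $B_2$, and $d_zh''=0$ near $S\cap B_3$.

Put $\beta=0$ near $S\cap B_3$ and $\beta=1-\chi\circ\pi$ near $S\setminus\Int B_3$. These definitions agree near $S\cap\partial B_3$. On a small open neighborhood $V$ of $S$ we then have
\begin{equation}\label{flat}
j_zh''=\beta\sigma,\qquad d_z\beta=0,\qquad 0\leq\beta\leq1,\qquad\beta|(V\cap B_3)=0,
\end{equation}
and $\beta=1$ outside a compact subset of $N$.

\emph{Step 2. We solve the problem near the formal critical points.} Let $D\subset V\cap\Int B_3$ be a compact neighborhood of $S\cap B_2$. Let $W$ be an open neighborhood of $\partial D\cap B_2$ with compact closure in $(V\cap\Int B_3)\setminus S$. Apply Lemma \ref{wall} with $A=\partial D$ to the function $h$ and the section $j^rh+\sigma-j_zh$, with no first order constraint. This changes $\sigma$ slightly on $W$ and creates no new zeros of $\sigma^1$. Then apply Theorem \ref{igusa}, with $a=0$, on the interior of the moved set $D$.

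We obtain a function $\hat h$ and a section $\hat\sigma$, homotopic to $\sigma$ with compact support in $V\cap\Int B_3$. The set $\hat S=\{\hat\sigma^1=0\}$ lies in $V$, and $\hat\sigma=j_z\hat h$ near $\hat S$. Since $\beta=0$ where $\sigma$ was changed, \eqref{flat} holds for $\hat\sigma$ as well. Let $g$ be a compactly supported function equal to $(1-\beta)\hat h$ near $\hat S$. For small $\eta>0$ the function $h''+\eta g$ is $C^1$-close to $h''$, and near $\hat S$
\[
j_z(h''+\eta g)=(\beta+\eta(1-\beta))\,\hat\sigma .
\]
Multiply $\hat\sigma$ by a positive function which equals this factor near $\hat S$ and equals $1$ outside a compact set. We now replace $h$ by $h''+\eta g$ and $N$ by $N\setminus\hat S$. We are reduced to the case in which $|dh|\leq c$ and $\sigma^1$ vanishes nowhere.

\emph{Step 3. The regular case.} We first construct a periodic model. Let $Y=S^m\times S^{m-1}$, with points $\xi=((a,b),e)$, where $a$ and $e$ are linear forms on $\R^m$ and $b\in\R$. Let $\Delta=\{((e,0),e)\}\subset Y$. Put $\Gamma_0=(1-\rho)e+\rho a$, where the cut-off function $\rho$ on $Y$ equals $1$ near $\Delta$ and is supported in $\{\langle a,e\rangle>0\}$. Then $\langle\Gamma_0,e\rangle>0$, so $\Gamma_0\in\cG$. Theorem \ref{igusa}, applied on $(Y\setminus\Delta)\times T^m$, gives a function $u(\xi,w)$ on $Y\times T^m$ and a homotopy $\Gamma_\lambda$ in $\cG$ from $\Gamma_0$ to $\Gamma_1=a+j_wu$. Near $\Delta$ we have $u=0$ and $\Gamma_\lambda=a$. These choices depend only on $m$ and $r$.

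Take $\sigma$ smooth, and let $\theta$ be a cut-off function on $N$ equal to $1$ wherever $\sigma\neq j_zh$. Put
\[
\mu=(|d_zh|^2+\theta^2)^{1/2}>0,\qquad\xi(x)=\Bigl(\frac{(d_zh,\theta)}{\mu},\frac{\sigma^1}{|\sigma^1|}\Bigr),\qquad h_1=h+\frac{\mu(x)}{M}\,u(\xi(x),Mz).
\]
Outside $\supp\theta$ we have $\xi(x)\in\Delta$, and so $h_1=h$. As $M\to\infty$, $h_1\to h$ uniformly and $dh_1=dh+\mu\,d_wu+O(1/M)$. Thus $|dh_1|\leq c$ for large $M$.

The rescaling $(\mathsf R_Mq)(w)=Mq(w/M)$ preserves $\cG$ and linear parts, and
\[
\mathsf R_M\,j_zh_1(x)=\mu(x)\Gamma_1(\xi(x),Mz)+O(1/M)
\]
uniformly on compact sets. On such a set the first term on the right stays in a compact subset of $\cG$ independent of $M$. So for large $M$ we have, over a fixed compact neighborhood of $\supp\theta$, homotopies in $\cG$
\[
\sigma\ \simeq\ \mu\Gamma_0\ \simeq\ \mu\Gamma_1\ \simeq\ \mathsf R_M\,j_zh_1\ \simeq\ j_zh_1 .
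\]
The first and third are linear, and the last uses $\mathsf R_{M'}$ with $M\geq M'\geq1$. Outside $\supp\theta$ the composite begins and ends at $\sigma$, and its linear part is constantly $d_zh\neq0$. We may therefore interpolate it there linearly to the constant homotopy. This makes it compactly supported.
\end{proof}

\section{Proof of Theorem \ref{local}}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Step 1. The higher singularities.} Apply Proposition \ref{stratum} to the symbols $I$ in decreasing lexicographic order. After each application, remove the closed set $s^{-1}(\Sigma^I)$ from $N$; the defect remains compact. So we may assume that $s$ takes only regular values if $n<p$, and only regular and fold values if $n\geq p$.

We note one case in which the proof is then immediate.

$(*)$ \emph{If all $F_t$ have rank $\min(n,p)$, the triple can be deformed to a holonomic one.} Indeed, keep $f$ and use the paths $F|[0,1-\lambda]$. Let $s_\lambda$ have linear part $F_{1-\lambda}$ and the higher terms of $(1-\lambda)s+\lambda j^rf$.

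\emph{Step 2. The rank of the path.} Let $\cR$ be the set of linear maps of rank at least $k=\min(n,p-1)$. We deform the triple, keeping $s$, so that all $F_t$ lie in $\cR$. We may assume $k\geq1$. Then the complement of $\cR$ has codimension at least $2$.

Fix a compact neighborhood $B$ of the defect. Apply Lemma \ref{short} to the $(\cR,U)$-triple $(f,F,s^1)$, for which $r=1$, and call the result $(f',F',G)$. Let $\mathcal B_x$ be the set of matrices each of whose columns is at distance less than $2\delta$ from that of $df'(x)$. It is convex and contains the path $F'_t(x)$. For small $\delta$ it lies in $U_x$ for all $x\in B$. So we may take all paths linear and work on $\Int B$ with pairs $(g,G)$ such that $dg\in\mathcal B$ and $G\in\mathcal B\cap\cR$, starting with $g=f'$.

Suppose that the first $j-1$ columns of $G$ and $dg$ agree. Let $E_x$ be the set of vectors which can replace the $j$-th column of $G(x)$ without leaving $\mathcal B_x\cap\cR$. It is an open ball, from which at most a linear subspace of dimension $k-1\leq p-2$ has been removed. So it is connected, and its convex hull contains $\partial_jg(x)$. Lemma \ref{loops} gives loops $\gamma$ starting from the $j$-th column of $G$, with average $\partial_jg$. Put
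\[
g^+(x)=g(x)+\frac1M\int_0^{Mx_j}\bigl(\gamma(x,1,u)-\partial_jg(x)\bigr)\,du,
\]
and move the $j$-th column of $G$ along $\gamma(x,\lambda,Mx_j)$. Then $\partial_jg^+=\gamma(x,1,Mx_j)+O(1/M)$, and the other partial derivatives change by $O(1/M)$. For large $M$, compactness shows that $dg^+\in\mathcal B$ and that a further small change of $G$ within $\mathcal B\cap\cR$ makes its first $j$ columns those of $dg^+$.

After $n$ steps we have a deformation $(f_\lambda,F^\lambda,G_\lambda)$ of $(\cR,U)$-triples from $(f,F,s^1)$ to a holonomic triple. Follow the path $F^\lambda$ by the path $G_\mu$, with $\mu$ running from $\lambda$ back to $0$. Together with $f_\lambda$ and $s$, this is a deformation of $(f,F,s)$ whose final path lies in $\cR$.

If $n<p$, we conclude by $(*)$. Let $n\geq p$, and replace $U$ by $U\cap(N\times\cR)$.

\emph{Step 3. Division into cubes.} Let $\Theta\subset\Omega$ be the set of regular and fold jets. Its complement is semialgebraic of codimension $n-p+2\geq2$. Fix a compact neighborhood $B$ of the defect, and put
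\[
L=\{(x,F_t(x)):x\in B,\ 0\leq t\leq1\}\subset U .
\]
The constants $c$ below depend on $L$, but not on the small number $\delta>0$. By Lemma \ref{short} we may assume that $|F_t(x)-G(x)|<\delta$ on $B$, where $G$ is continuous with graph in $L$.

Choose a cubical grid so fine that, for each closed cube $Q$ meeting the defect, the concentric double $2Q$ lies in $\Int B$ and $G$ varies by less than $\delta$ on $2Q$. Apply Lemma \ref{wall} on $\Int B$, with the constraint $|F_t-G|<\delta$, to the union of the boundaries of these cubes. Take $W$ inside the union of the cubes. The new defect is a union of compact subsets of the disjoint open sets $N_Q=\phi_1(\Int Q)\subset2Q$. We treat each $N_Q$ separately.

Let $G_Q$ be the value of $G$ at the center of $Q$, so that $|F_t-G_Q|<2\delta$ on $2Q$. If the least of the $p$ singular values of $G_Q$ is at least $2\delta$, then $(*)$ applies on $N_Q$. Suppose that it is smaller. The other $p-1$ singular values lie between $1/c$ and $c$. After an orthogonal change of coordinates in $\R^n$ and a linear change in $\R^p$, bounded by $c$ together with its inverse, we therefore have
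\begin{equation}\label{near}
|F_t-G_*|\leq c\delta\quad\text{on }2Q,\qquad\text{where }G_*(y,z)=(y,0).
\end{equation}
The map formed by the first $p-1$ components of $f$ and by $z$ has derivative within $c\delta$ of the identity on the convex set $2Q$. So it is a coordinate system there. In these coordinates $f=(y,h)$ with $|dh|\leq c\delta$, and \eqref{near} still holds.

For any fixed $c$ and small $\delta$, the ball of radius $c\delta$ about $G_*$ lies in $U_x$ for all $x\in2Q$. This ball is convex. So it suffices to find, on $N_Q$, a compactly supported $C^0$-small change $h_1$ of $h$ with $|dh_1|\leq c\delta$, and a compactly supported homotopy in $\Omega$ from $s$ to $j^r(y,h_1)$ whose linear parts are within $c\delta$ of $G_*$.

\emph{Step 4. Reduction to functions.} Let $s'(x)$ consist of the first $p-1$ components of $s(x)$. The jets $\chi_\lambda=(1-\lambda)\,\mathrm{id}+\lambda(s',z)$ have linear part within $c\delta$ of the identity, and they equal the identity outside the defect. The homotopy $s\circ\chi_\lambda^{-1}$ thus brings $s$ to the form $(y,\tilde\sigma)$ with $|\tilde\sigma^1|\leq c\delta$.

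Put $\sigma=\tilde\sigma|_{y=0}\in J^r(m,1)$. The jets $(y,\tilde\sigma)$ and $(y,\sigma)$ generate the same ideal, so $\sigma$ is regular or Morse. Proposition \ref{functions} gives $h_1$ and a homotopy $\sigma_\lambda$ in $\cG$ from $\sigma$ to $j_zh_1$. Put
\[
\tilde\sigma_\lambda=\sigma_\lambda+(1-\lambda)(\tilde\sigma-\sigma)+\lambda(j^rh_1-j_zh_1).
\]
Then $(y,\tilde\sigma_\lambda)$ is a regular, fold or cusp jet, and hence lies in $\Omega$. Choose $c$ so that $c\delta$ bounds $|\tilde\sigma^1|$ and $|dh_1|$, and multiply $\tilde\sigma_\lambda$ by $\min(1,c\delta/|\tilde\sigma_\lambda^1|)$. This preserves the $\cK$-classes, the ends of the homotopy and its compact support. The result is the homotopy required in Step 3.
\end{proof}

\section{Proofs of Theorems \ref{closure} and \ref{appl}}

\begin{proof}[Proof of Theorem \ref{closure}]
(1) Necessity is clear. For sufficiency let $\cU$ be an open neighborhood of $j^1f(N)$, and take $s$ with $s^1$ very close to $j^1f$. Using exponential maps and parallel transport in $P$, move the target of $s(x)$ to $f(x)$. The segment from $df$ to $s^1$ then lies in $\cU$, and Theorem \ref{main} applies.

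(2) If $\Omega$ has only regular jets, take the constant map $T^n\to\R^p$. Its differential is a uniform limit of epimorphisms, but there is no submersion $T^n\to\R^p$.

Otherwise $\Omega$ contains a fold jet $(y,q(z))$ with $q$ quadratic, since fold jets are dense among singular jets. Let $(y,z_1^3+Q)$ be an omitted cusp jet, where the quadratic form $Q(z_2,\dots,z_m)$ has index $i$. Consider
\[
f(y,z)=(y,\ z_1^3-3y_1z_1+Q):\R^n\to\R^p .
\]
The section $s=df+(0,q(z))$ lies in $\Omega$ and has $s^1=df$.

Suppose that an $\Omega$-regular map $g$ is sufficiently $C^1$-close to $f$. After a change of source coordinates close to the identity, $g=(y,h)$. Put $h_t(z)=h(t,0,\dots,0,z)$ for $|t|\leq1$. The critical points of these functions stay in a compact set. Since $\Omega$ is open, we may assume that $h_t$ is a generic path with Morse ends and with no birth or death of a pair of indices $i$, $i+1$. Let $c_j$ be the number of critical points of index $j$. Then $e=c_i-c_{i-1}+\cdots\pm c_0$ is the same for $h_{-1}$ and $h_1$. The function $h_{-1}$ has no critical points, so $e=0$.

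The critical points of $h_1$ lie near the two critical points of $z_1^3-3z_1+Q$. These have values $-2$, $2$ and indices $i$, $i+1$. By a cut-off which does not alter the critical points, we may assume that $h_1$ equals this model outside two small balls. Its sublevel sets for $-3$, $0$, $3$ are then those of the model, and its gradient is bounded away from $0$ at infinity. The strong Morse inequalities show that the critical points with values in $[-3,0]$ contribute at least $1$ to $e$, and those with values in $[0,3]$ at least $0$. So $e\geq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
Let $\Omega$ be the set of regular, fold and cusp jets. Choose Riemannian metrics and write jets in exponential coordinates.

(1) By Theorem \ref{closure} and a final generic perturbation, it suffices to find a section of $\Omega(N,P)$ with $s^1=df$. In the first case choose a section $\xi$ of $f^*TP$ which is not in the image of $df$ at any singular point. Put $s(v)=df(v)+|v|^2\xi$. This is a fold jet at every singular point.

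In the second case let $K$ and $Q$ be the kernel and cokernel line bundles over the singular set. The orientations trivialize $\operatorname{Hom}(K,Q)$, and hence $\operatorname{Hom}(K^{\otimes3},Q)$. Extend a nowhere zero section of the latter to a field $\gamma$ of cubic maps $TN\to f^*TP$. Then $s=df+\gamma$ is a cusp jet at every singular point.

(2) The $3\times3$ matrices of rank at most $1$ have codimension $4$. So a generic map satisfies the assumptions of (1), and $C^1$-density follows.

For the rest it suffices to consider $f=(y_1,y_2,z^4+y_1z^2+y_2z)$ near the box $|y_1|,|z|\leq1$, $|y_2|\leq7$. The section $j^2f+(0,0,z^3)$ lies in $\Omega$. After a change of source coordinates, a $C^2$-close map has the form $(y,h)$ with $h_z$ $C^1$-close to $4z^3+2y_1z+y_2$. Its singular set is a graph $y_2=\varphi(y_1,z)$, with $\varphi$ $C^1$-close to $-4z^3-2y_1z$. Differentiating $h_z(y_1,\varphi,z)=0$ twice shows that $\varphi_z=\varphi_{zz}=0$ implies $h_{zz}=h_{zzz}=0$. So if the map is $\Omega$-regular, every $\varphi(y_1,\cdot)$ is a Morse function on $[-1,1]$ with no critical point at the ends. The number of its critical points is then independent of $y_1$. But this number is zero for $y_1=1$ and positive for $y_1=-1$.
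\end{proof}

Finally, the freedom to choose $\cU$ yields the version for families.

\begin{theorem}\label{families}
Let $\Omega$ and $\cU$ be as in Theorem \ref{main}, with $r<\infty$. Let $(f_\xi,F_\xi,s_\xi)$, $\xi\in\R^d$, be a continuous family of $(\Omega,\cU)$-triples with $f_\xi(x)$ smooth in $(\xi,x)$. If it is holonomic near a closed set $C\subset\R^d\times N$, then it can be deformed, relative to a neighborhood of $C$, to a family of holonomic triples.
\end{theorem}

\begin{proof}
Consider jets $q=(q',q'')$ from $\R^d\times N$ to $\R^d\times P$ with $|\partial_\xi q'-\mathrm{id}|<1/2$. The level set of $q'$ through the source point is a graph over $N$. Restricting $q''$ to it gives a jet $\operatorname{red}(q)$ from $N$ to $P$ with the same local algebra as $q$. Let $\hat\cU$ be the set of such $1$-jets with $\operatorname{red}(q)\in\cU$.

Let $\hat\Omega\subset J^r(n+d,p+d)$ consist of the jets whose local algebra, truncated at order $r$, is that of a jet in $\Omega$. This algebra classifies $\cK$-orbits [M2, Theorem 2.1]. So a jet as above lies in $\hat\Omega$ exactly when $\operatorname{red}(q)$ lies in $\Omega$. Every jet of $\hat\Omega$ has rank at least $d$ and takes this form in suitable linear coordinates. Hence $\hat\Omega$ is open and satisfies the hypothesis of Theorem \ref{main}.

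The given family extends to an $(\hat\Omega,\hat\cU)$-triple over $\hat f(\xi,x)=(\xi,f_\xi(x))$ which is holonomic near $C$, since the terms of $q''$ involving $\xi$ are subject to no condition. Apply Theorem \ref{main}, and let $\hat f'_\lambda$ be the first component of the deformed map. By the definition of $\hat\cU$, the map $\Psi_\lambda(\xi,x)=(\hat f'_\lambda(\xi,x),x)$ is a diffeomorphism of $\R^d\times N$. It is the identity near $C$ and for $\lambda=0$. Applying $\operatorname{red}$ to the deformed triple at the point $\Psi_\lambda^{-1}(\xi,x)$ gives the required deformation.
\end{proof}

\begin{thebibliography}{DMN}

\bibitem[AG]{AG} D. \'Alvarez-Gavela, Refinements of the holonomic approximation lemma, Algebr. Geom. Topol. 18 (2018), 2265--2303.

\bibitem[An1]{An1} Y. Ando, The homotopy principle in the existence level for maps with only singularities of types $A$, $D$ and $E$, arXiv:math/0411399.

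\bibitem[An2]{An2} Y. Ando, A homotopy principle for maps with prescribed Thom--Boardman singularities, Trans. Amer. Math. Soc. 359 (2007), 489--515.

\bibitem[An3]{An3} Y. Ando, The homotopy principle for maps with singularities of given $\cK$-invariant class, J. Math. Soc. Japan 59 (2007), 557--582.

\bibitem[An4]{An4} Y. Ando, Smooth maps with singularities of bounded $\cK$-codimensions, arXiv:0704.0115.

\bibitem[BH]{BH} C. B\"ar and B. Hanke, Local flexibility for open partial differential relations, Comm. Pure Appl. Math. 75 (2022), 1377--1415.

\bibitem[B]{B} J. M. Boardman, Singularities of differentiable maps, Publ. Math. IH\'ES 33 (1967), 21--57.

\bibitem[DMN]{DMN} F. van Doorn, P. Massot and O. Nash, Formalising the $h$-principle and sphere eversion, Proceedings of CPP 2023, ACM.

\bibitem[duP]{duP} A. du Plessis, Maps without certain singularities, Comment. Math. Helv. 50 (1975), 363--382.

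\bibitem[E]{E} Y. Eliashberg, Surgery of singularities of smooth mappings, Math. USSR Izv. 6 (1972), 1302--1326.

\bibitem[EM1]{EM1} Y. Eliashberg and N. Mishachev, Wrinkling of smooth mappings and its applications I, Invent. Math. 130 (1997), 345--369.

\bibitem[EM2]{EM2} Y. Eliashberg and N. Mishachev, Wrinkling of smooth mappings II. Wrinkling of embeddings and K. Igusa's theorem, Topology 39 (2000), 711--732.

\bibitem[EM3]{EM3} Y. Eliashberg and N. Mishachev, Introduction to the $h$-Principle, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[G]{G} M. Gromov, Partial Differential Relations, Springer, 1986.

\bibitem[Ig1]{Ig1} K. Igusa, Higher singularities of smooth functions are unnecessary, Ann. of Math. 119 (1984), 1--58.

\bibitem[Ig2]{Ig2} K. Igusa, Higher Franz--Reidemeister Torsion, AMS/IP Stud. Adv. Math. 31, 2002.

\bibitem[Ku]{Ku} A. Kupers, Three applications of delooping to $h$-principles, Geom. Dedicata 202 (2019), 103--151; arXiv:1701.06788.

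\bibitem[M1]{M1} J. N. Mather, Stability of $C^\infty$ mappings III, Publ. Math. IH\'ES 35 (1968), 127--156.

\bibitem[M2]{M2} J. N. Mather, Stability of $C^\infty$ mappings IV, Publ. Math. IH\'ES 37 (1969), 223--248.

\bibitem[V]{V} V. A. Vassiliev, Complements of Discriminants of Smooth Maps: Topology and Applications, Transl. Math. Monogr. 98, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
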